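\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}

\title{Square-Root Buffers for Online Fair Division}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider indivisible items that arrive online and are allocated irrevocably, at most one per step, to $n$ agents with additive valuations. The allocation must always be envy-free up to one item (EF1), and the algorithm may hold some items back in a buffer. When each agent uses at most $k$ distinct values, Amanatidis, Giaconi, Markakis and Protopapas proved that a buffer of size $(n-1)k$ suffices and that two agents need size $\Omega(\sqrt k)$. They left this gap open. We show that the optimal size is $\Theta(\sqrt k)$ for every fixed $n\ge2$, even for mixed manna. For goods and for chores we give a polynomial-time algorithm with a buffer of size $O(n^5\sqrt k)$, and a lower bound of order $n\sqrt k$. It follows that for $m$ items with arbitrary additive values the optimal size is $\Theta(\sqrt m)$, for every fixed $n$.
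\end{abstract}

\section{Introduction}

When items must be allocated on arrival, it is impossible to keep the allocation EF1 at all times. With three agents this fails even if the whole sequence is known in advance, both for goods \cite{HPPZ} and for chores \cite{Teh}. Amanatidis, Giaconi, Markakis and Protopapas \cite{AGMP} proposed to equip the algorithm with a \emph{reordering buffer}, a device from online scheduling \cite{KKST}, and asked how large it must be.

Suppose that each agent assigns at most $k$ distinct values, of any sign, and that at most one item is allocated per step. Let $b(n,k)$ be the smallest buffer with which a deterministic algorithm can always maintain EF1. Theorems 4.1 and 4.10 of \cite{AGMP} give
\[
b(n,k)\le (n-1)k \qquad\text{and}\qquad b(2,k)>\big\lfloor\sqrt{(k-3)/6}\big\rfloor\quad(k\ge3).
\]
That paper singles out this gap as its most challenging open question. We know of no later improvement to either bound.

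\subsection{Our Contribution}

We determine the dependence on $k$. For a function $f$ of $n$ alone,
\[
n\big(\sqrt{k/24}-1\big)\;<\;b(n,k)\;\le\; f(n)\sqrt k .
\]
\begin{enumerate}
\item \textbf{A lower bound for any number of agents.} Section~\ref{sec:lower} proves the left inequality, already for goods and already for chores.
\item \textbf{Buffers of size $\sqrt k$.} Section~\ref{sec:main} gives a polynomial-time algorithm with a buffer of size $O(n^5\sqrt k)$ for goods and for chores. For mixed manna, the same buffer maintains EF1 for as long as items arrive. To also empty the buffer at the end, we replace $n^5$ by a much larger $f(n)$.
\item \textbf{Unrestricted values.} Section~\ref{sec:general} deduces the bound $\Theta(\sqrt m)$ for exact EF1 with $m$ items and a fixed number of agents.
\end{enumerate}
The algorithm of \cite{AGMP} repeatedly returns to an envy-free allocation. Ours does not have this extra property. It lets envy persist, keeps the envy graph acyclic, and spends a stock of large items to keep the envy within one item. We do not determine the optimal dependence on $n$.

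\subsection{Further Related Work}

\noindent\textbf{Temporal fairness.} Fairness at every step is studied in \cite{HPPZ,CES,ELLNT}. Choi and Li \cite{CL} allow bounded delays, and Choi, Li and Teh \cite{CLT} treat special classes of mixed manna, including instances with few item types. Discrepancy methods are applied to online envy in \cite{HPVX} and to temporal fairness in \cite{MS}.

\smallskip\noindent\textbf{Borrowed tools.} We use envy graphs \cite{LMMS}, the split into goods and chores with dummy items from \cite{ACIW}, the eating procedure of Bogomolnaia and Moulin \cite{BM}, and the linear-dependence rounding of B\'ar\'any and Grinberg \cite{BG}. The appendix draws on the potentials of Halpern and Shah \cite{HS} and the iterated matchings of \cite{BDNSV}. Our lower bound builds on the idea of \cite{AGMP} of inserting new values next to those of the stored items.

\section{Preliminaries}

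There are $n\ge2$ agents with additive valuations $v_1,\dots,v_n$. An instance is \emph{personalized $k$-value} if each agent assigns at most $k$ distinct values to items, and \emph{$k$-value} if there are at most $k$ values overall. For a partial allocation $(A_1,\dots,A_n)$ and $i\ne j$, put
\[
e_{ij}=v_i(A_j)-v_i(A_i),\qquad
M_{ij}=\max\big(\{0\}\cup\{v_i(g):g\in A_j\}\cup\{-v_i(g):g\in A_i\}\big).
\]
Agent $i$ \emph{envies} $j$ if $e_{ij}>0$. The allocation is \emph{EF1} if $e_{ij}\le M_{ij}$ for all $i\ne j$. Adding items never decreases $M_{ij}$.

An item whose largest value is $0$ can go at once to an agent who values it at $0$. This increases no $e_{ij}$, so we disregard such items. Every other item is a \emph{good} (positive for somebody) or a \emph{chore} (negative for everybody). An instance has \emph{one kind} if it lacks goods or lacks chores. This includes the usual goods-only and chores-only instances. For chores we write $c_i=-v_i$ for the \emph{cost}.

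\subsection{The Online Model}

We work in the SAS model of \cite{AGMP}. In each step an item arrives, its values are revealed, and at most one available item is allocated. At most $b$ items may then remain in the buffer. After the last arrival, the remaining items are allocated one at a time. The outcome is \emph{temporal-EF1} if the allocation is EF1 after every single assignment. The algorithm knows $n$ and $k$, but neither the values nor the number of items.

Our algorithm may decide on several items at once, in a specified order. These enter a queue, from which one item is allocated per step. If at most $b$ items are undecided after each step, a buffer of size $b$ suffices: the number of stored items cannot grow in a step that allocates an item, and in any other step all stored items are undecided.

\subsection{Rounds}

An order of the agents \emph{sorts} an allocation if nobody envies an earlier agent. We call earlier agents \emph{poorer} and later agents \emph{richer}. Such an order exists exactly when the envy graph is acyclic.

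A \emph{round} gives an item $g_i$ to each agent $i$. Either all its items are chores, or all are goods or \emph{dummies} (worth $0$ to everyone) and $v_i(g_i)\ge0$ for all $i$. Its \emph{increment} on the pair $(i,j)$ is $v_i(g_j)-v_i(g_i)$.

\begin{lemma}\label{lem:round}
Suppose an allocation is sorted and EF1, and is still EF1 after adding a round. Then the round can be handed out one item at a time while maintaining EF1.
\end{lemma}
\begin{proof}
Hand out goods from poorest to richest, and chores from richest to poorest. We only need to check a pair, $i$ poorer than $j$, of whom exactly one has been served. Then $e_{ij}$ has not increased. Also $e_{ji}$ was at most $0$, so it is now at most $v_j(g_i)$ for goods and at most $c_j(g_j)$ for chores. Either quantity is at most $M_{ji}$.
\end{proof}

\begin{lemma}\label{lem:flush}
Any set of items of one kind can be added to a sorted EF1 allocation, one item at a time, while maintaining EF1.
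\end{lemma}
\begin{proof}
Let $1,\dots,n$ be the order, and let $i<j$. For goods, add dummies and run round-robin in this order. Agent $i$ values her $t$-th pick at least as much as $j$'s $t$-th, so $e_{ij}$ never exceeds its initial value. Agent $j$ values her $t$-th pick at least as much as $i$'s $(t+1)$-th, so removing $i$'s first pick eliminates $j$'s envy.

For chores, let the agents pick their cheapest chores in the cyclic order $1,\dots,n$, started so that $n$ picks last. Hand them out in reverse. Agent $j$ receives her $t$-th chore before $i$ does, but picked it later, so $e_{ij}$ never exceeds its initial value. Her $(t+1)$-th chore was picked before $i$'s $t$-th, so removing her first chore eliminates her envy.
\end{proof}

Let $D=n(n-1)$. A \emph{lottery} is a distribution over finitely many rounds, each labelled by a vector $d=(d_{ij})\in\mathbb R^D$, such that $\mathbb E\,d\le0$ coordinatewise. The next lemma is the argument of \cite{BG}. We call its procedure the \emph{balancer}.

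\begin{lemma}\label{lem:balance}
Lotteries on disjoint sets of items can be processed online, executing one round from each and keeping at most $D$ pending, so that the sum of $d_{ij}$ over executed rounds is always at most $D$ times the largest $|d_{ij}|$ submitted.
\end{lemma}
\begin{proof}
We modify the pending distributions while keeping the sum of the executed vectors and the pending means at most $0$. Suppose $D+1$ lotteries are pending and none is a point mass. Take the difference of two supported vectors from each. These differences are linearly dependent, so we can shift probability along the dependence, without changing the sum, until some probability becomes $0$. Repeat until a lottery is a point mass, and execute it. The executed sum is then at most minus the sum of $D$ means.
\end{proof}

\section{An Impossibility Result for Any Number of Agents}\label{sec:lower}

\begin{theorem}\label{thm:lower}
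If $k\ge24(b/n+1)^2$, no deterministic algorithm with a buffer of size $b$ is temporal-EF1 on all $k$-value instances. This holds both for goods-only and for chores-only instances, and the instances used have at most $4n(b/n+1)^2$ items.
\end{theorem}
\begin{proof}
Suppose such an algorithm exists. Let $\mu=\lceil n/3\rceil$ and $p=\lceil(b+n)/\mu\rceil$. We specify absolute values, which are powers of a number $c$ exceeding the total number of items. Bundles are therefore compared lexicographically.

First send $b+1$ \emph{anchors}, at most $\mu$ at each level $\ell\in[p]$. An anchor of level $\ell$ has absolute value $c^{3p\ell}$ for everyone. At least one anchor gets allocated.

Now proceed in phases. At the start of a phase, let $\ell$ be the highest level allocated, and let agent $x$ hold an anchor $a$ of that level. Send $b+n$ \emph{probes}, at most $\mu$ of each type $t\in[p]$. Type $t$ has an upper value $c^{3p\ell+t}$ and a lower value $c^{3p\ell-p-1+t}$. For goods, $x$ sees the upper value and everyone else the lower one. For chores it is the other way around.

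\smallskip\noindent\emph{Claim. At least $n-2\mu+1$ anchors of level above $\ell$ are allocated during the phase.}

Consider the run in which this phase is followed by $b+n$ \emph{giants} of absolute value $c^{3p(p+1)}$. At least $n$ giants get allocated, so by EF1 every agent receives one. Call giants and anchors of level at least $\ell$ \emph{major}. From now on, ``probe'' refers to this phase. By induction $\ell$ increases from phase to phase, so all items that are neither major nor probes together count for less than any one probe.

By the end of the phase, $a$ and at least $n$ probes have been allocated. Some agent holds two of these, so by EF1 every agent holds a probe or a major item. Let $Z$ be the set of agents who hold no anchor of level above $\ell$ at that time and never hold one of level $\ell$ in this run. At most $\mu$ agents ever hold one of level $\ell$, so it suffices to show $|Z|\le\mu-1$.

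Fix $z\in Z$. Agent $x$ cannot hold two major items while $z$ holds none. This would violate EF1 for $z$ in the case of goods, and for $x$ in the case of chores. Consider the moment just before $z$ receives her first major item $g$, which is larger than every probe. This is after the phase, so $z$ holds a probe. Let $P_x,P_z$ be the multisets of probe types held by $x$ and $z$, compared lexicographically from the top.

For goods, EF1 for $z$ at this moment (remove $a$) gives $P_z\ge P_x$. EF1 for $x$ just afterwards (remove $g$) gives $P_x\ge P_z$. For chores, EF1 for $x$ at this moment gives $P_x\le P_z$, and EF1 for $z$ just afterwards gives $P_z\le P_x$. So $P_x=P_z\ne\emptyset$. Hence every $z\in Z$ receives a probe of the same type as the first probe received by $x$. There are at most $\mu-1$ other such probes, which proves the claim.

\smallskip
Since $n-2\mu+1\ge n/4$, running $\lfloor4\beta\rfloor+1$ phases, where $\beta=b/n$, allocates more than $b+1$ anchors. This is a contradiction. As $p\le3\beta+4$, every run considered uses at most $p+2p(4\beta+1)+1\le24(\beta+1)^2$ values and at most $(4\beta+3)(b+n)\le4n(\beta+1)^2$ items.
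\end{proof}

\section{A Ladder-Based Framework}\label{sec:main}

\begin{theorem}\label{thm:main}
For personalized $k$-value instances of one kind, a deterministic polynomial-time algorithm with a buffer of size $O(n^5\sqrt k)$ computes a temporal-EF1 allocation. On mixed manna, the same algorithm maintains EF1 for as long as items arrive.
\end{theorem}

\begin{theorem}\label{thm:mixed}
There is a function $f$ such that, for all personalized $k$-value instances of mixed manna, a deterministic algorithm with a buffer of size $f(n)\sqrt k$ computes a temporal-EF1 allocation.
\end{theorem}

For $k<n^2$ both follow from the bound $(n-1)k$ of \cite[Theorem 4.1]{AGMP}, so assume $k\ge n^2$. The algorithm has a parameter $\eps$, with $1/\eps\ge2$ an integer. Put $r=\lceil\sqrt k\rceil\ge n$ and
\[
\alpha=\frac{8n}{\eps},\quad K=100n^3\alpha,\quad T=\Big\lceil\frac rn\Big\rceil+2,\quad q=2n^2r,\quad \eta=\frac{\eps}{50nr},\quad Q=\frac{10^4n^3r}{\eps}.
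\]
We will use the following consequences:
\begin{equation}\label{eq:par}
T\le 4r/n,\qquad Q\ge 8nD,\qquad Q/2\ge n(1/\eta+q+1)+nq+KT .
\end{equation}

\subsection{The Idea for Two Agents}

Informally, suppose agent 1 envies agent 2 by nearly the value of one large good. She then has little room for further envy. If we give each agent a stored good that agent 1 values far above everything allocated so far, her room grows to the value of her new good. We call this a \emph{lift}.

We lift only after seeing about $\sqrt k$ distinct values above her current room. The lift passes these values for good, so about $\sqrt k$ lifts suffice, and we can store the items for all of them. Between lifts, the waiting items are small or take few values. They then yield almost envy-free rounds, whose errors the balancer cancels. The balancer's own error could make agent 2 envious. We prevent this by occasionally giving her a margin, which we call a \emph{boost}.

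\subsection{Blocks}

Let $X$ be a set of items of one kind, with unlimited dummies added in the case of goods. We cut a \emph{block} from $X$ in three steps.
\begin{enumerate}
\item Agents $n,n-1,\dots,1$ in turn remove a favorite item. These form a round $h$.
\item For one unit of time all agents eat at unit speed, each from her favorite item not yet fully eaten (with fixed tie-breaking). All touched items, at most $2n$, are removed.
\item Step 1 is repeated, giving a round $h'$.
\end{enumerate}
Let $a_i\ge x_i\ge y_i\ge a_i'$ be $i$'s best value in $X$ at the start and after steps 1, 2 and 3. For agent $i$, the block has \emph{width} $w_i=a_i-a_i'$ and \emph{spread} $s_i=x_i-y_i\le w_i$. Its \emph{zone} $[\ell_i,u_i]$ is $[a_i',a_i]$ for goods and $[-a_i,-a_i']$ for chores. Thus $\ell_i\ge0$ and $u_i-\ell_i=w_i$.

\begin{lemma}\label{lem:block}
Every block has the following properties.
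\begin{enumerate}
\item[(a)] The increment of $h$ on $(i,j)$ is at most $0$ if $i>j$. It is always at most $\min\{w_i,M_{ij}-\ell_i\}$, where $M_{ij}$ is measured after the round.
\item[(b)] Let $h^t$ give agents $t,\dots,n$ their items from $h$ and the others their items from $h'$. Its increment on $(i,j)$ is at most $w_i$ always, at most $0$ if $i>j$, and at most $-s_t$ if $i=t>j$.
\item[(c)] There is a lottery on the touched items in which every round has increment at most $d_{ij}$ on $(i,j)$, and $|d_{ij}|\le s_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Agent $i$ values every item of the block at most $a_i$, and her own items in $h,h'$ at least $a_i'$. Together with the picking order, this gives the bounds $w_i$ and $0$. For goods, $v_i(h_j)\le M_{ij}$ and $v_i(h_i)\ge\ell_i$. For chores, $c_i(h_i)\le M_{ij}$ and $c_i(h_j)\ge\ell_i$. This proves (a). For (b), note also that $v_t(h_t)\ge x_t$ and $v_t(h'_j)\le y_t$.

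For (c), the eaten fractions form a fractional matching. By the Birkhoff--von Neumann theorem, they are the marginals of a distribution over polynomially many matchings $(g_1,\dots,g_n)$. Put $d_{ij}=\max\{v_i(g_j),y_i\}-v_i(g_i)$. Both terms lie in $[y_i,x_i]$. At each moment, $i$ eats an item that she values at least as much as $y_i$ and as the item $j$ is eating. Integrating over time gives $\mathbb E\,d_{ij}\le0$.
\end{proof}

A \emph{ladder} is a sequence of rounds of the form $h$ such that, for every $i$, each round's $u_i$ is at most the next round's $\ell_i$. Blocks cut consecutively from one set give a ladder (in reverse order for goods), and so does any subsequence of them.

\subsection{Lifts}

The algorithm keeps a \emph{pool} of waiting items, numbers $L_i\le H_i$ for each agent (initially $0$), and at most $n$ ladders. Each ladder is divided into \emph{windows} of $K$ consecutive rounds. A block is \emph{narrow for $i$} if $w_i\le\eta L_i$, and \emph{wide for $i$} otherwise. It is \emph{narrow} if it is narrow for everyone.

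A lift acts on the stored ladders and possibly one new ladder of $T$ windows. We require that, for every $i$, each round of the new ladder is narrow for $i$ or has $\ell_i\ge H_i$. If it has $\ell_i<H_i$, we \emph{reset} it for $i$: its zone becomes $[0,0]$ and $w_i$ becomes $0$. The result is still a ladder. The increments hidden by resets are counted separately.

The lift takes the next window of each ladder, selects and executes one round from each, and returns the other rounds' items to the pool. It then sets $L_i$ to $H_i$, and sets $H_i$ to the largest $u_i$ in any window used so far. If $H_i>0$, this maximum is attained in the current lift: inductively, some ladder continues above the old $H_i$. We keep one ladder attaining it, the \emph{leader} of $i$. Ladders that are nobody's leader return to the pool.

Call two rounds \emph{compatible} if, for each $i$, they can be named $\sigma,\rho$ so that
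\[
\ell_i(\sigma)\le\ell_i(\rho)\quad\text{and}\quad \alpha\, w_i(\sigma)\le\ell_i(\rho).
\]

\begin{lemma}\label{lem:select}
Suppose no ladder is on its last window. The selections can be made so that
\begin{enumerate}
\item[(i)] any two rounds selected in the same lift or in consecutive lifts are compatible;
\item[(ii)] for every $i$, each selected round has $w_i$ at most $1/\alpha$ times the sum of $w_i$ over its window.
\end{enumerate}
In each lift at least half of all selections are admissible for this purpose, and one can be found in polynomial time.
\end{lemma}
\begin{proof}
Fix $i$ and a round $\rho$. A window contains at most $\alpha+1$ rounds $\sigma$ with $\ell_i(\sigma)\le\ell_i(\rho)<\alpha w_i(\sigma)$. Indeed, at most $\alpha$ of their zones fit below $\ell_i(\rho)$, and at most one extends beyond it. So independent uniform rounds from two different windows are incompatible with probability at most $\pi=2n(\alpha+1)/K$.

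For a selection, let $Y$ be the expected number of incompatible pairs between it and a uniform selection from the following windows. We maintain $Y\le1/4$ as well. Let $\Phi$ be the sum of
\begin{itemize}
\item the number of incompatible pairs between this selection and the previous one;
\item the number of incompatible pairs within this selection;
\item the number of pairs of a round and an agent that violate (ii); and
\item $4Y$.
\end{itemize}
Call the selection \emph{admissible} if $\Phi<1$.

A round of the new ladder is compatible with every previously selected $\sigma$. Its zone for $i$ is $[0,0]$ or has $\ell_i\ge H_i$, whereas $\ell_i(\sigma)\le H_i$ and, by (ii), $\alpha w_i(\sigma)\le H_i$. So under a uniform selection the first term has mean at most $1/4$. Each window has fewer than $\alpha$ violations of (ii) per agent. Hence
\[
\mathbb E\,\Phi\le\tfrac14+\tfrac12(n+1)^2\pi+(n+1)n\alpha/K+4(n+1)^2\pi\le\tfrac14+5(n+1)^2\pi\le\tfrac12 .
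\]
Markov's inequality shows that at least half of the selections are admissible. Since $\Phi$ is a sum of terms that each depend on at most two choices, the method of conditional expectations finds one.
\end{proof}

\subsection{The Algorithm and Its Analysis}

The algorithm also keeps numbers $S_i$, initially $0$, which bound the spreads it may send to the balancer.

\medskip\noindent\textbf{Algorithm Lift-and-Balance.} Put each arriving item in the pool. While the pool has more than $8nQ$ items, cut $Q$ consecutive blocks from its more numerous kind and apply the first applicable rule. Items that are not executed or stored return to the pool.
\begin{enumerate}
\item If a narrow block has $s_i\le S_i$ for all $i$, submit its lottery to the balancer.
\item (\emph{Boost.}) If at least $Q/2$ blocks are narrow, choose $j$ such that at least $Q/(2n)$ narrow blocks have $s_j>S_j$. Execute $h^j$ for the $2D$ of them with the largest $s_j$. Set $S_j$ to twice the smallest $s_j$ among these $2D$.
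\item If for some $i$ at least $1/\eta+q+1$ blocks are wide for $i$ and have $\ell_i<H_i$, perform a lift with no new ladder.
\item Otherwise, discard the narrow blocks and every block that, for some $i$, is wide for $i$ and has $\ell_i<H_i$. By \eqref{eq:par}, at least $nq+KT$ blocks remain. Perform a lift, using the last $KT$ of them in ladder order as the new ladder.
\end{enumerate}

\begin{lemma}\label{lem:count}
There are at most $r/n$ lifts and at most $8r/n$ boosts.
\end{lemma}
\begin{proof}
For each $i$, count her distinct absolute values in the whole instance that exceed $L_i$, and add the number that exceed $H_i$. The total over all agents starts at no more than $2nk$ and never increases. We show that each lift decreases it by at least $q$. Note that blocks wide for $i$ have distinct endpoints $u_i$.

In rule 3, at most $1/\eta$ of the blocks in question have $u_i\le L_i$, and at most one has $u_i>H_i$. So $q$ of them have $u_i\in(L_i,H_i]$, and the lift raises $L_i$ to $H_i$. In rule 4, at least $nq$ remaining blocks precede the new ladder. For some $i$, at least $q$ of these are wide for $i$, and hence have $u_i>H_i$. The new ladder lies above them, so the lift raises $H_i$ past their endpoints. There are thus at most $2nk/q\le r/n$ lifts.

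For boosts, sort agent $j$'s values together with $0$, and consider the at most $k$ gaps $\gamma$ between consecutive ones. Let $\Lambda_j=\sum_\gamma\min\{1,\gamma/S_j\}$, where each term is $1$ if $S_j=0$. A boost that raises $S_j$ from $S$ to $S'$ leaves at least $Q/(2n)-2D\ge Q/(4n)$ unused blocks with $S<s_j\le S'/2$. Their intervals $[y_j,x_j]$ have disjoint interiors and are unions of gaps. The gaps in each contribute at least $1$ to $\Lambda_j$ before the boost and at most $1/2$ after it. So $\Lambda_j$ drops by at least $Q/(8n)$, and there are at most $8n^2k/Q\le8r/n$ boosts.
\end{proof}

In particular, the ladders are long enough for all these lifts and for one more. The next lemma allows for that extra lift, which the appendix uses.

\begin{lemma}\label{lem:inv}
After every executed round, the order $1,\dots,n$ sorts the allocation. Moreover, each agent $i$ has numbers $\lambda_i,\omega_i\ge0$ such that
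\begin{equation}\label{eq:inv}
e_{ij}\le\min\{\omega_i,\;M_{ij}-\lambda_i\}+\eps\lambda_i\qquad\text{for all }j\ne i .
\end{equation}
In particular, the allocation is EF1. If no lift is in progress and $\omega_i>0$, then $\lambda_i=\ell_i(\rho)$ and $\omega_i=w_i(\rho)$ for a round $\rho$ of the latest lift.
\end{lemma}
\begin{proof}
Let $i>j$. By Lemma~\ref{lem:block}, rounds from lifts and boosts have nonpositive increments on $(i,j)$, and the latest boost for $i$ contributed at most $-DS_i$. By Lemma~\ref{lem:balance}, the lotteries contribute at most $DS_i$. So $e_{ij}\le0$.

Now fix any $i\ne j$. Let lift $t$ be the latest one started, and let $H^{(s)}$ be the value of $H_i$ after lift $s$, with $H^{(s)}=0$ for $s\le0$. Among the executed rounds of lifts $t-1$ and $t$, let $\rho$ maximize $\ell_i$ and, subject to that, $w_i$. Put $\lambda_i=\ell_i(\rho)$ and $\omega_i=w_i(\rho)$. If there is no such round, put both to $0$.

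If $H^{(s-1)}>0$, the round taken from $i$'s leader in lift $s$ has $\ell_i\ge H^{(s-1)}$. Hence $\lambda_i\ge H^{(t-2)}$, and $\lambda_i\ge H^{(t-1)}$ once lift $t$ is complete. This gives $\lambda_i\ge L_i$, and also the last assertion of the lemma. We split $e_{ij}$ into four parts. The first three exclude the true increments of rounds reset for $i$.

\emph{The round $\rho$} contributes at most $\min\{\omega_i,M_{ij}-\lambda_i\}$, by Lemma~\ref{lem:block}(a).

\emph{The other rounds of lifts $t-1$ and $t$} number at most $2n+1$. By compatibility, each has $w_i\le\lambda_i/\alpha$.

\emph{Earlier lifts.} Fix $x\in(0,H^{(t-2)})$, and consider the first lift after which $H_i>x$. Suppose a zone in a used window has $x$ in its interior. Its ladder was created when $H_i<x$, and that window was not used before the lift under consideration. So the ladder is one of the at most $n+1$ present in that lift. Thus $x$ is interior to at most $n+1$ such zones, and the windows of lifts $1,\dots,t-2$ have total width at most $(n+1)H^{(t-2)}$. By Lemma~\ref{lem:select}(ii), their selected rounds contribute at most $(n+1)\lambda_i/\alpha$.

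\emph{Reset rounds, boosts and lotteries.} There are at most $(n+1)T\le4nr$ reset rounds and at most $2D\cdot8r/n\le16nr$ boost rounds. Each contributes at most $\eta L_i$. The lotteries contribute at most $DS_i\le2D\eta L_i\le2nr\eta L_i$. The sum is at most $22nr\eta L_i\le\eps\lambda_i/2$.

Since $(3n+2)/\alpha\le\eps/2$, adding the four parts gives \eqref{eq:inv}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
After $Q$ blocks are cut, a real item of their kind remains, so they are well defined. In the case of goods, some agent values that item positively. Hence every round of a submitted lottery contains a real item. With Lemma~\ref{lem:count}, this bounds the total number of iterations by a polynomial in $n$, $k$ and the number of items.

After each arrival, at most $8nQ$ undecided items are in the pool, $n^2KT$ in ladders, and $2nD$ in the balancer. The total is $O(n^5\sqrt k/\eps)$. By Lemmas~\ref{lem:inv} and~\ref{lem:round}, EF1 holds after every assignment. Take $\eps=1/2$. If the instance has one kind, Lemma~\ref{lem:flush} allocates all items that are undecided when the stream ends.
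\end{proof}

For mixed manna, one application of Lemma~\ref{lem:flush} may create an envy cycle, so we cannot apply it to both kinds in turn. The following lemma, proved in Appendix~\ref{app}, removes this obstacle.

\begin{lemma}\label{lem:final}
There is $\eps=\eps(n)$ such that, when the stream ends, all undecided chores can be allocated one at a time while maintaining EF1, ending in a sorted allocation.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:mixed}]
Run Lift-and-Balance with $\eps=\eps(n)$. When the stream ends, apply Lemma~\ref{lem:final}, and then apply Lemma~\ref{lem:flush} to the remaining goods.
\end{proof}

\section{General Additive Valuation Functions}\label{sec:general}

An instance with at most $m$ items is a personalized $m$-value instance. Theorems~\ref{thm:lower}, \ref{thm:main} and~\ref{thm:mixed} therefore give the following. Its upper bound matches the order of the two-agent lower bound in \cite[Corollary 5.6]{AGMP}.

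\begin{corollary}
For arbitrary additive valuations and a known bound $m$ on the number of items, the smallest buffer that guarantees temporal-EF1 is larger than $\frac12\sqrt{nm}-n$ and at most $f(n)\sqrt m$. For instances of one kind it is $O(n^5\sqrt m)$.
\end{corollary}

Now consider a goods-only or chores-only instance in which any two nonzero values of the same agent have ratio at most $\varrho$. Assume that $\varrho$ and each agent's smallest nonzero absolute value are known. Theorem 5.1 of \cite{AGMP} rounds such an instance to $k$ values, losing a factor $\varrho^{-1/(k-1)}$ in the multiplicative relaxation of EF1. Take $k=2+\lceil(\ln\varrho)/\gamma\rceil$ and apply Theorem~\ref{thm:main}.

\begin{corollary}
For such instances and $\gamma\in(0,1)$, a buffer of size $O\big(n^5\sqrt{1+(\ln\varrho)/\gamma}\big)$ guarantees $(1-\gamma)$-temporal-EF1, however many items arrive.
\end{corollary}

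\section{Discussion and Open Questions}

For each fixed number of agents, the buffer needed for temporal-EF1 is $\Theta(\sqrt k)$ for goods, for chores and for mixed manna. The dependence on $n$ remains open. For one kind of item and large $k$, it lies between $n$ and $n^5$. For mixed manna our $f(n)$ is enormous, solely because of the procedure that empties the buffer. Is $b(n,k)=O(n\sqrt k)$?

Our upper bounds also give temporal-EF1 when items may be allocated in batches. Our lower bound uses that they are allocated one at a time, so a smaller exponent of $k$ may be possible with batches.

\begin{thebibliography}{99}\small
\bibitem{AGMP} G. Amanatidis, G. Giaconi, E. Markakis, N. Protopapas. Online fair division meets reordering buffers. NeurIPS 2026. arXiv:2607.01159.
\bibitem{ACIW} H. Aziz, I. Caragiannis, A. Igarashi, T. Walsh. Fair allocation of indivisible goods and chores. \emph{Auton. Agents Multi-Agent Syst.} 36, 2022.
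\bibitem{BG} I. B\'ar\'any, V. S. Grinberg. On some combinatorial questions in finite-dimensional spaces. \emph{Linear Algebra Appl.} 41, 1981.
\bibitem{BM} A. Bogomolnaia, H. Moulin. A new solution to the random assignment problem. \emph{J. Econ. Theory} 100, 2001.
\bibitem{BDNSV} J. Brustle, J. Dippel, V. V. Narayan, M. Suzuki, A. Vetta. One dollar each eliminates envy. EC 2020.
\bibitem{CL} K.-W. Choi, M. Li. Temporal fair division of indivisible goods with scheduling. arXiv:2601.12835.
\bibitem{CLT} K.-W. Choi, M. Li, N. Teh. Temporal fair division of indivisible mixed manna: tractable settings. arXiv:2608.20033.
\bibitem{CES} B. Cookson, S. Ebadian, N. Shah. Temporal fair division. AAAI 2025.
\bibitem{ELLNT} E. Elkind, A. Lam, M. Latifian, T. Y. Neoh, N. Teh. Temporal fair division of indivisible items. AAMAS 2025.
\bibitem{HPVX} D. Halpern, A. Psomas, P. Verma, D. Xie. Online envy minimization and multicolor discrepancy: equivalences and separations. EC 2025.
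\bibitem{HS} D. Halpern, N. Shah. Fair division with subsidy. SAGT 2019.
\bibitem{HPPZ} J. He, A. D. Procaccia, A. Psomas, D. Zeng. Achieving a fairer future by changing the past. IJCAI 2019.
\bibitem{KKST} H. Kellerer, V. Kotov, M. G. Speranza, Z. Tuza. Semi on-line algorithms for the partition problem. \emph{Oper. Res. Lett.} 21, 1997.
\bibitem{LMMS} R. J. Lipton, E. Markakis, E. Mossel, A. Saberi. On approximately fair allocations of indivisible goods. EC 2004.
\bibitem{MS} P. Manurangsi, W. Suksompong. Two fish with one net: temporal fair division and reconfiguration. arXiv:2611.36179.
\bibitem{Teh} N. Teh. Closing gaps in temporal fair division for chores. arXiv:2611.25892.
\end{thebibliography}

\appendix
\section{Emptying the Buffer for Mixed Manna}\label{app}

We prove Lemma~\ref{lem:final}. We pack all but a bounded number of the chores into almost envy-free groups. The leftover chores are used to reach an allocation that can absorb the groups' errors. Throughout, each agent ranks the chores by increasing cost, with fixed tie-breaking.

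\subsection{Groups}

A \emph{group} is a set of $n$ chores together with a partition of the agents into classes. Each class is assigned as many of the chores as it has members. Each agent must find every chore of her class no costlier than any chore of another class. Her \emph{spread} is the difference between her largest and smallest cost for chores of her class. We allocate a group as a round in which everyone gets a chore of her class. Increments between different classes are then at most $0$.

\begin{lemma}\label{lem:group}
Let $1/\delta$ be a positive integer and $P=n^22^n(1/\delta+1)^n$. In a set of at least $P$ chores, let $\theta_i$ be $i$'s cost for her $P$-th chore. The set contains a group in which each agent $i$ has spread at most $\delta\theta_i$ and each chore is among the first $P$ of some agent.
\end{lemma}
\begin{proof}
For each $j$, split the positive costs into $1/\delta$ equal parts of $(0,\theta_j]$ and the part above $\theta_j$. This divides the chores into $(1/\delta+1)^n$ types. Choose disjoint sets $B_1,\dots,B_n$ of size $n2^n$, where $B_i$ consists of chores of a single type among $i$'s first $P$.

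For $j=1,\dots,n$, halve all these sets as follows. If their current size is $2s$, call the set whose $s$-th cheapest chore is cheapest for $j$ her \emph{favorite}. Keep the half of the favorite that is cheaper for $j$, and the costlier half of every other set. Now $j$ weakly prefers every chore in her favorite to every chore in the other sets. In particular, these chores cost her at most $\theta_j$, so their costs differ by at most $\delta\theta_j$.

At the end each set has $n$ chores. Agents with the same favorite form a class and take their chores from it.
\end{proof}

\begin{lemma}\label{lem:priority}
There is an integer $C=C(n)\ge1$ with the following property. Consider finitely many disjoint groups, in which each agent $i$ has spread at most $\zeta_i$, and any priority order on the agents. The groups can be allocated in some sequence so that, after each, the total increment on $(i,j)$ is at most $0$ if $i$ has priority over $j$, and at most $C\zeta_i$ otherwise.
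\end{lemma}
\begin{proof}
Consider first agents $1,\dots,p$, where larger numbers have priority, and finitely many disjoint sets of $p$ chores. Write $s_i(X)$ for the spread of $i$ on the set $X$.

\smallskip\noindent\emph{Claim. For each integer $t\ge1$, one can allocate a sequence of at most $C(p,t)$ of the sets, one chore per agent, so that for all $i>j$ the total increment on $(i,j)$ is always at most $0$, and finally at most $-t\,s_i(X)$ for every unused $X$.}

The case $p=1$ is trivial. For $p\ge2$, put $t'=t+p\,C(p-1,t)$ and proceed as follows.
\begin{enumerate}
\item[(1)] Reserve for agent $p$ her cheapest chore in each set. Apply the claim with $(p-1,pt')$ to the residual sets. Agent $p$ takes her reserved chore from each set used.
\item[(2)] For each $j<p$, do the following $t'$ times, or until no set is left. Take the unused set with the largest $s_p$. Give $p$ her reserved chore, give $j$ the remaining chore that is costliest for $p$, and assign the rest arbitrarily.
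\item[(3)] For each $i=2,\dots,p-1$, reserve for $p$ in each unused set a chore other than $i$'s cheapest and costliest. Apply the claim with $(p-1,t)$ to the new residual sets.
\end{enumerate}
In (2), the agents below $p$ share fewer than $pt'$ residual sets, so the margins from (1) keep their totals nonpositive. After (2), agent $p$ has a margin over everyone of at least $t'\sigma$, where $\sigma$ is the largest $s_p$ of an unused set. She loses at most $p\,C(p-1,t)\sigma$ of it in (3). Step (3) gives each other agent $i$ her margin, because her residual spreads there equal her full spreads. This proves the claim.

\smallskip
Now take each set $U$ of agents in turn. Apply the claim with $t=2D$ to the unused groups that have $U$ as a class. In the groups it uses, the other classes pick in priority order. The total number of groups used is bounded in terms of $n$.

Send the remaining groups to the balancer, with a uniformly random assignment within each class. Let $d_{ij}$ be the increment if $i,j$ share a class, and $0$ otherwise. Allocate the last pending groups arbitrarily. By Lemma~\ref{lem:balance}, this phase adds to $(i,j)$ at most $2D$ times the largest spread of $i$ in a remaining group where $i,j$ share a class. If $i$ has priority, her margin covers this. In any case it is at most $2D\zeta_i$.
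\end{proof}

\subsection{Proof of Lemma~\ref{lem:final}}

Let $\delta=1/(8nC)$, take $P$ from Lemma~\ref{lem:group}, and put
\begin{gather*}
R_1=P+n^3,\qquad N_0=(4n)^{n+2}R_1,\qquad N=N_0+n^3,\\
G=8n^2(N+1)(N^n+1)^{R_1},\qquad \Gamma=2G^N .
\end{gather*}
Choose $\eps$ with $2n^2N_0(\Gamma^2+1)\eps<1$. All these numbers depend only on $n$.

\paragraph{Step 1: grouping and a last lift.}
Consider all undecided chores, including those in ladders and pending lotteries. While more than $N_0$ remain, set aside a group by Lemma~\ref{lem:group}. Let $F_0$ be the remaining set. If any group was formed, let $\theta_i$ be $i$'s cost for her $P$-th chore in $F_0$. Every group then has spread at most $\delta\theta_i$ for $i$. Also, every grouped chore is preceded by fewer than $P$ chores of $F_0$ in some agent's ranking.

For fixed $i$ and $c>0$, at most $\Gamma^2+1$ rounds of a ladder satisfy $\ell_i/\Gamma<c\le\Gamma w_i$. Indeed, their zones have length at least $c/\Gamma$ and start below $\Gamma c$. So, under a uniform selection for the next lift, the probability that $c_i(g)\in(\ell_i/\Gamma,\Gamma w_i]$ for some agent $i$, some $g\in F_0$ and some selected round is at most $n^2N_0(\Gamma^2+1)/K<1/2$. By Lemma~\ref{lem:select}, some admissible selection avoids this event. Perform that lift. (It is empty if there are no ladders.)

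Take $\lambda_i,\omega_i$ from Lemma~\ref{lem:inv}, and put $E_i=\omega_i+\eps\lambda_i$. Then
\begin{equation}\label{eq:room}
e_{ij}\le E_i\qquad\text{and}\qquad e_{ij}\le M_{ij}-\lambda_i/2 .
\end{equation}
If $g\in F_0$ has $c_i(g)>\lambda_i/\Gamma$, then $c_i(g)>\Gamma\omega_i$ by our selection, and $c_i(g)>\Gamma\eps\lambda_i$ because $\eps\le\Gamma^{-2}$. Hence
\begin{equation}\label{eq:dich}
c_i(g)\le\lambda_i/\Gamma\quad\text{or}\quad c_i(g)>G^NE_i\qquad\text{for all }g\in F_0 .
\end{equation}

The lift uses at most $n^2$ chores. Dissolve the groups it touches, and call their at most $n^3$ unallocated chores \emph{extras}. Let $F$ consist of the extras and the unallocated chores of $F_0$, so $|F|\le N$.

By pigeonhole, choose $\tau_i\in[E_i,G^NE_i]$ so that no chore of $F$ has cost in $(\tau_i,G\tau_i]$. A chore of $F$ is \emph{cheap} for $i$ if it costs her at most $\tau_i$, and \emph{expensive} otherwise. By \eqref{eq:dich}, a cheap chore from $F_0$ costs her at most $\kappa_i=\min\{\tau_i,\lambda_i/\Gamma\}$.

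If no group was formed, call all agents \emph{low} and go to Step 5. Otherwise, choose by pigeonhole an integer $R\in[R_1,(4n)^nR_1]$ so that every agent has either fewer than $R$ cheap chores or at least $4nR$. Call her \emph{high} in the first case and \emph{low} in the second. Note that $|F|\ge4nR$, and that $\theta_i\le\kappa_i$ for low $i$.

Until the last part of Step 5, a low agent $i$ will receive from $F$ only chores of cost at most $\kappa_i$, and the groups will add at most $\kappa_i$ to her envy. Her envy thus grows by at most $(N+1)\kappa_i\le\lambda_i/2$. By \eqref{eq:room}, she satisfies EF1 and her envy stays at most $G\tau_i$.

\paragraph{Step 2: planning part of $F$.}
We first define an allocation of part of $F$. Step 3 says in which order to hand it out.

\emph{(a) Single chores.} The low agents, richest first, each take their cheapest chore among those of $F\cap F_0$ that are expensive for all high agents. Each takes a chore that is cheap for her, and the order among the low agents still sorts them. Then each chore that is cheap for some high agent goes to the poorest high agent for whom it is cheap.

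Throughout (a), every $e_{ij}$ is at most $(N+1)\tau_i$, so an expensive chore in $j$'s bundle eliminates $i$'s envy toward $j$. Thus no high agent envies a low one. Also, after a high agent receives a chore, no high agent envies her, and we make her the poorest high agent. The allocation after (a) is therefore sorted.

\emph{(b) Rounds.} Put $\nu_i=\max\{\theta_i,G\tau_i\}>0$, and give the pair $(i,j)$ the weight $e_{ij}/\nu_i$. We plan $R_1$ rounds. We maintain a sorted allocation and a bound $x>0$ on the weight of every directed cycle. Initially $x=n(N+1)/G$.

Consider the at most $N^n$ ways to give each agent one remaining chore $g_i$ of $F$. The price of such a matching is $\sum_ic_i(g_i)/\nu_i$. Let $z$ be the minimum price. Choose $y\in[0,N^nx]$ so that no price lies in $(z+y,z+y+x]$. Among the matchings of price at most $z+y$, take the lexicographically best for the agents' rankings, from the richest agent to the poorest.

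The weight that this round adds to a cycle equals its price minus the price of the matching obtained by rotating its chores along the cycle. This is at most $y$, so we may replace $x$ by $(N^n+1)x$.

Suppose the round creates an envy cycle. It added more than $-x$ to that cycle. So the rotated matching has price below $z+y+x$, and hence at most $z+y$. The richest agent on the cycle did not envy her successor before the round, so she strictly prefers the rotated matching. Richer agents are unaffected, which contradicts our choice. Thus some order sorts the new allocation. After $R_1$ rounds, $x\le1/(8n)$.

In each round, every agent ranks her chore before all chores left over, since otherwise an exchange would improve the matching. This has three consequences.
\begin{itemize}
\item Step 2 uses at most $n+nR+nR_1<4nR-n^3$ chores. So every low agent $i$ always has a cheap chore of $F_0$ left, and receives only chores of cost at most $\kappa_i$.
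\item Each extra is preceded by fewer than $R_1$ chores of $F$ in some agent's ranking. So no extra survives the $R_1$ rounds.
\item Let $m_i$ be the cost of high agent $i$'s chore in the last round. That chore is expensive for her, and it is the costliest of her $R_1$ chores from (b), at least $P$ of which lie in $F_0$. So $m_i\ge\nu_i$. Every chore left in $F$ costs her at least $m_i$.
\end{itemize}

\paragraph{Step 3: carrying out the plan.}
Hand out the rounds of (b) in reverse order, each to agents $n,n-1,\dots,1$. Then hand out the chores of (a). Low agents satisfy EF1, as noted above.

Let $i$ be high. Her envy does not grow until she receives her first chore, of cost $m_i$. We claim that $e_{ij}\le m_i$ from then on. Pair each of her other chores from (b) with $j$'s chore from the next planned round. That chore has already been delivered and costs $i$ at least as much.

Consider the round that $i$ was served from most recently. If $j$ has not yet been served from it, then $j<i$. In that case $e_{ij}\le0$ held after Step 1, and the claim follows. Otherwise, $j$'s chore from that round is unpaired and expensive for $i$. It outweighs $E_i$ together with all of $i$'s chores from (a). This proves the claim, and hence EF1.

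\paragraph{Step 4: the groups.}
Subtracting $1/(8n)$ from every weight leaves no cycle of positive weight. Longest-path potentials therefore give numbers $\varphi_i$ with
\[
e_{ij}/\nu_i\le\varphi_j-\varphi_i+1/(8n).
\]
Sort these numbers, and split the agents into clusters at every gap larger than $1/(4n)$. Give priority to clusters with smaller $\varphi$, and within a cluster to richer agents. Allocate the groups by Lemma~\ref{lem:priority}. This adds at most $C\delta\theta_i=\theta_i/(8n)\le\nu_i/(8n)$ to any $e_{ij}$.

After each group the following hold. Nobody envies an agent in a cluster with smaller $\varphi$, and within a cluster nobody envies a poorer agent. So the allocation is sorted. The envy of $i$ toward a cluster with larger $\varphi$ has not grown, and her envy within her own cluster is at most $\nu_i/4$. Thus high agents still have envy at most $m_i$, and all agents satisfy EF1. By Lemma~\ref{lem:round}, EF1 also holds while each group is handed out.

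\paragraph{Step 5: the rest of $F$.}
All remaining chores belong to $F_0$, and none is cheap for a high agent. Each one costs every agent for whom it is expensive at least as much as her largest envy.

While some chore is cheap for somebody, give it to the poorest agent for whom it is cheap. She is low, so EF1 is preserved. Nobody envies her afterwards, so we make her the poorest agent and the allocation stays sorted.

Now every remaining chore costs every agent at least as much as her largest envy. Repeatedly let the richest agent take her cheapest chore. She envied nobody before, so her envy is at most the cost of this chore. This preserves both EF1 and the property just stated. Again nobody envies her afterwards, and she becomes the poorest. When no chores remain, the allocation is sorted and EF1. \qed

\end{document}
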